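\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hP}{\widehat{\mathcal{P}}_\theta}
\newcommand{\hH}{\widehat{H}_\theta}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Parahoric Riemann--Hilbert without normal forms]
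{Tame parahoric Riemann--Hilbert without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Boalch's classification of tame parahoric connections by their monodromy and a parabolic subgroup containing it. It covers all connected complex reductive groups $G$, all real weights and all residues, in both the convergent and the formal setting. The reduction to normal form is replaced by two linear differential equations, which together produce a $G$-valued fundamental solution with prescribed leading term.
\end{abstract}

\maketitle

\section{Introduction}

A logarithmic connection on a vector bundle is determined near its pole by two things: the monodromy of its solutions and the rates at which they grow. This description is due to Levelt \cite{Le}, and Simpson \cite{Si} extended it to bundles with real weights. Boalch \cite{Bo} found the right statement for an arbitrary reductive group. There the growth filtration becomes a parabolic subgroup, and logarithmic connections must be replaced by the larger class of tame parahoric connections. His theorem provides the passage from connections to local systems in the parahoric nonabelian Hodge correspondence \cite{HKSZ}.

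Most of Boalch's proof is spent on a normal form. Following Babbitt and Varadarajan \cite{BV}, he removes the nonresonant terms of the connection one weight at a time. He then proves that the singularity is regular, deduces that the resulting infinite product of gauge transformations converges, and finally compares normal forms. Hu, Huang, Sun and Zong \cite{HHSZ} have extended this kind of inductive reduction to irregular formal connections. For logarithmic connections Bischoff \cite{Bi} gave a different proof, free of power series. He integrates the connection to a representation of a Lie groupoid, establishes a Jordan decomposition for such representations, and linearises the semisimple part.

Our purpose is to show that the classification needs none of this structure. It is enough to know the leading term of one fundamental solution, and that can be found directly, whether or not there is resonance.

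\subsection*{Result and method}

Let $G$ be a connected complex reductive group with Lie algebra $\g$ and maximal torus $T$, and put $\lt_\IR=X_*(T)\otimes\IR\subset\g$. Throughout, $\cK$ denotes either the field of convergent Laurent series in $z$ or the field $\IC(\!(z)\!)$ of formal ones.

Fix $\theta\in\lt_\IR$, let $\g_\lambda$ be the $\lambda$-eigenspace of $\ad_\theta$, and let $\hH$ be the (possibly disconnected) centraliser of $e^{2\pi i\theta}$ in $G$. The space $\cA_\theta$ of \emph{tame parahoric connections} consists of the forms
\[
A=a\,\frac{dz}{z},\qquad
a=\sum_{j+\lambda\ge 0}a_{j,\lambda}z^j\in\g(\cK),\qquad a_{j,\lambda}\in\g_\lambda .
\]
We call $\Res A=\theta+\sum_j a_{j,-j}\in\Lie(\hH)$ the \emph{residue} of $A$. The gauge group is the extended parahoric subgroup
\[
\hP=\{g\in G(\cK)\mid z^\theta gz^{-\theta}\text{ has a limit in $G$ as $z\to0$ along rays}\}.
\]
(In the formal case this means that no negative power of $z$ occurs, in any representation.) Likewise an element $\phi\in\lt_\IR$ defines the parabolic subgroup $P_\phi$ of those $C\in G$ for which $\pi(C)=\lim_{z\to0} z^\phi Cz^{-\phi}$ exists. The map $\pi$ is the projection of $P_\phi$ onto its Levi subgroup $L=C_G(\phi)$.

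Now fix $\tau\in\lt_\IR$ and $\sigma\in i\lt_\IR$, put $\phi=\theta+\tau$, and let $n\in\Lie(\hH)$ be a nilpotent element with $[\phi,n]=[\sigma,n]=0$. Write
\[
\Lambda=\phi+\sigma+n,\qquad
m=e^{2\pi i(\tau+\sigma)}e^{2\pi in}=e^{-2\pi i\theta}e^{2\pi i\Lambda}\in L .
\]
Let $O$ be the $\hH$-orbit of $\Lambda$ and let $\cC$ be the conjugacy class of $m$ in $L$. A connection $A\in\cA_\theta$ \emph{lies over $O$} if $\Res A\in O$. A pair $(M,P)$, consisting of a parabolic subgroup $P\subset G$ and an element $M\in P$, \emph{lies over $\cC$} if it is conjugate to a pair $(M_0,P_\phi)$ with $\pi(M_0)\in\cC$.

\begin{thmA}[{Boalch \cite[Theorem D]{Bo}}]
The $\hP$-orbits of connections in $\cA_\theta$ lying over $O$ are in canonical bijection with the $G$-conjugacy classes of pairs $(M,P)$ lying over $\cC$.
\end{thmA}

The logarithmic and parabolic correspondences of \cite{Bo} are special cases.

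We will show that a connection with residue $\Lambda$ has a $G$-valued fundamental solution
\[
\Phi=z^{-\theta}\,Y\,z^{\Lambda},\qquad Y=1+O(|z|^r)\quad\text{for some }r>0 .
\]
Since $Y$ is not required to be single valued, resonance is no obstruction. Nothing more about $Y$ is needed: the monodromy, the parabolic subgroup and the isomorphisms between two connections are all read off from this formula.

For $\GL_n$ the existence of $Y$ is a classical statement of asymptotic integration, in the spirit of Levinson \cite{Lv}. The difficulty is that $Y$ is not unique, and a matrix solution need not lie in $G$. The main point of this note is to solve first for $x=(z\partial_zY)Y^{-1}$. This quantity obeys a \emph{linear} equation in $\g$, and any small solution of that equation integrates to a suitable $Y$ in $G$ (Proposition~\ref{prop: key}). So the only analysis required is one classical lemma on linear systems, used twice and proved below.

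Several ideas are borrowed. The definition of the parabolic subgroup by growth follows \cite{Le,Si}; see also \cite{BGM} for principal bundles. Finding a transformation by solving a linear equation for its generator is familiar from Moser's method \cite{Mo}, and Bischoff \cite{Bi} also modifies a connection by a horizontal section, in his case to remove the unipotent monodromy. The connections used to prove surjectivity are Boalch's, and the equivalence \eqref{eq: growth} below extends the lemma by which he compares normal forms. No result of these papers is assumed.

Section~\ref{sn: defns} sets up a notation for orders of growth, Section~\ref{sn: solutions} constructs $Y$, and Section~\ref{sn: main} proves Theorem A.

\section{Basic definitions}\label{sn: defns}

Fix an embedding $G\subset\SL(V)$ and a basis of $V$ in which $T$ is diagonal. We will use the Jordan decomposition and three other standard facts about algebraic groups.
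\begin{itemize}
\item A semisimple element of a connected linear algebraic group is conjugate into any given maximal torus \cite[11.3, 11.10]{Bor}.
\item A parabolic subgroup is its own normaliser \cite[11.16]{Bor}.
\item Being reductive, $G$ is the stabiliser of a vector $u$ in a finite direct sum of spaces $V^{\otimes p}\otimes (V^*)^{\otimes q}$ (Chevalley; see \cite[Proposition 3.1]{De}).
\end{itemize}

\subsection*{Orders of growth}

Put $w=\log z$ and $z^c=e^{cw}$, and write
\[
f'=df/dw=z\,df/dz,\qquad f^+(w)=f(w+2\pi i).
\]
Solutions will have entries in a ring $\cR\supset\cK$ with an order function $v$, defined as follows.

In the \emph{convergent case}, consider functions $f$ holomorphic on some half-plane $\re w<w_0$, identifying two of them if they agree on a smaller half-plane. Let $v(f)$ be the supremum of the $r\in\IR$ such that $f=O(|z|^r)$ as $\re w\to-\infty$ in every horizontal strip of finite width. Then $\cR$ consists of the $f$ with $v(f)>-\infty$.

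In the \emph{formal case}, $\cR$ consists of the series $f=\sum_{c\in\IC}p_c(w)z^c$ with polynomial coefficients $p_c$, such that for each $r$ only finitely many terms with $\re c<r$ are nonzero. Here $v(f)$ is the least value of $\re c$ that occurs.

In both cases $\cR_0=\{v\ge0\}$ is a subring, containing $w$ and the purely imaginary powers of $z$, and $\{v>0\}$ is an ideal of $\cR_0$. For vectors or matrices we write
\[
X_1\equiv X_2\quad\text{if all the entries of $X_1-X_2$ have $v>0$.}
\]
Congruent constants are equal. Congruences are preserved by $f\mapsto f^+$ and by differentiation (use Cauchy's estimate in the convergent case). Moreover
\begin{equation}\label{eq: invariants}
f'=0\iff f\in\IC,\qquad\qquad f^+=f\iff f\in\cK .
\end{equation}
In the convergent case the second equivalence is Riemann's removable singularity theorem. In the formal case it holds because $e^{2\pi ic}p(w+2\pi i)=p(w)\neq0$ forces $c\in\IZ$ and $p$ constant.

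\subsection*{Connections and their solutions}

The group $G(\cR)$ contains $z^X=e^{wX}$ for all $X\in\g$, and it acts on $\g(\cR)$ by $g[a]=gag^{-1}+g'g^{-1}$. A \emph{fundamental solution} of $A=a\,dz/z$ is an element $\Phi\in G(\cR)$ with $\Phi'=a\Phi$, that is, $\Phi[0]=a$. By \eqref{eq: invariants} any other one has the form $\Phi C$ with $C\in G$. In particular $\Phi^+=\Phi M$ for some $M\in G$, the \emph{monodromy} of $\Phi$.

Conjugation by $z^\theta$ or $z^\phi$ multiplies each matrix entry by a real power of $z$. For real $c$, an element of $z^c\cK$ has a limit at $0$ exactly when it lies in $\cR_0$, and it is then congruent to its limit. Also $G$ is closed in the space of all matrices. So for $C\in G$, $g\in G(\cK)$ and $a\in\g(\cK)$ the definitions in the introduction become
\begin{align*}
C\in P_\phi&\iff z^\phi Cz^{-\phi}\in G(\cR_0),
 &&\text{and then } z^\phi Cz^{-\phi}\equiv\pi(C),\\
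g\in\hP&\iff z^\theta gz^{-\theta}\in G(\cR_0),
 &&\text{and then } z^\theta gz^{-\theta}\equiv h\text{ for some }h\in G,\\
A\in\cA_\theta&\iff z^\theta[a]\in\g(\cR_0),
 &&\text{and then } z^\theta[a]\equiv\Res A .
\end{align*}
In the second line $h\in\hH$, because $k=z^\theta gz^{-\theta}$ satisfies $k^+=e^{2\pi i\theta}ke^{-2\pi i\theta}$. Since $k'\equiv0$, we have $z^\theta[g[a]]=k[z^\theta[a]]\equiv h(\Res A)h^{-1}$ for $A\in\cA_\theta$. Thus $\hP$ does act on the set of connections lying over $O$.

\section{Asymptotic solutions}\label{sn: solutions}

The following lemma is classical. The analytic argument is Perron's \cite{Pe}; see also \cite{Co}.

\begin{lem}\label{lem: linear}
Let $B$ be a $d\times d$ matrix over $\cR$ which is congruent to a constant matrix $B_0$, and let $f\in\cR^d$ with $f\equiv0$. Then $x'=Bx+f$ has a solution $x\in\cR^d$ with $x\equiv0$.
\end{lem}

\begin{proof}
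Put $E=B-B_0$. We will choose a continuous right inverse $J$ of $d/dw-B_0$ for which the series
\[
x=\sum_{k\ge0}(JE)^kJf
\]
converges. Then $x=J(Ex+f)$, so $x$ is a solution.

\emph{Formal case.} For every $\lambda\in\IC$ the operator $d/dw+\lambda$ maps $\IC[w]$ onto itself. Putting $B_0$ in triangular form, we see that $d/dw-B_0$ maps each space $z^c\IC[w]^d$ onto itself. Choose a linear right inverse on each of them and let $J$ act termwise. Then $J$ does not lower orders and $E$ raises them by at least a fixed positive amount. So the series converges and $x\equiv0$.

\emph{Convergent case.} Choose $r>0$, smaller than the orders of the entries of $f$, such that no eigenvalue of $B_0$ has real part $r$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $B_0$ for the eigenvalues with real part $<r$ and $>r$. On the Banach space of continuous functions $y:(-\infty,w_0]\to\IC^d$ with finite norm $\sup e^{-rw}|y(w)|$, take
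\[
Jy(w)=\int_{-\infty}^{w}e^{(w-t)B_0}\Pi_-y(t)\,dt-\int_{w}^{w_0}e^{(w-t)B_0}\Pi_+y(t)\,dt .
\]
This is a right inverse of $d/dw-B_0$, and its norm is at most
\[
\int_0^\infty\bigl(\|e^{t(B_0-r)}\Pi_-\|+\|e^{-t(B_0-r)}\Pi_+\|\bigr)\,dt<\infty ,
\]
independently of $w_0$. As $E\to0$ at $-\infty$, we have $\|JE\|<1$ when $w_0$ is sufficiently negative. This gives a solution with $x=O(|z|^r)$ on the real half-line. The equation is linear, so $x$ extends holomorphically to a half-plane. In any strip $|\im w|\le\ell$ we have $B=O(1)$ and $f=O(|z|^r)$, so Gronwall's inequality on vertical segments gives $x=O(|z|^r)$ there as well.
\end{proof}

We now pass from vectors to the group.

\begin{prop}\label{prop: key}
Suppose $b\in\g(\cR)$ is congruent to a constant $b_0\in\g$. Then $b=Y[b_0]$ for some $Y\in G(\cR)$ with $Y\equiv1$.
\end{prop}

\begin{proof}
Since $b'\equiv0$, Lemma \ref{lem: linear} gives $x\in\g(\cR)$ with
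\[
x'=[b,x]+b',\qquad x\equiv0 .
\]
Applied again, to the matrix equation $y'=xy+x$, it gives a matrix $Y=1+y$ with
\[
Y'=xY,\qquad Y\equiv1 .
\]
Now $(\det Y)'=\tr(x)\det Y=0$, so $\det Y=1$. If $u$ is the tensor with stabiliser $G$, then $(Y^{-1}u)'=-Y^{-1}xu=0$. So $Y^{-1}u$ is a constant congruent to $u$, hence equal to $u$, and $Y\in G(\cR)$. Finally $Y^{-1}[b]=Y^{-1}(b-x)Y$ is congruent to $b_0$, and its derivative is
\[
Y^{-1}\bigl(b'-x'+[b,x]\bigr)Y=0 .
\]
Therefore $Y^{-1}[b]=b_0$.
\end{proof}

\section{Main correspondence}\label{sn: main}

Here is Theorem A with the bijection made explicit.

\begin{thm}\label{thm: main}
Every $A\in\cA_\theta$ lying over $O$ has a fundamental solution $\Phi$. Let $M$ be its monodromy and put
\[
P=\{C\in G\mid z^\theta\,\Phi C\Phi^{-1}z^{-\theta}\in G(\cR_0)\}.
\]
Then $A\mapsto(M,P)$ induces a bijection from the $\hP$-orbits of connections lying over $O$ to the conjugacy classes of pairs lying over $\cC$.
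\end{thm}

Changing $\Phi$ conjugates the pair $(M,P)$, so the map involves no choices.

\begin{proof}
Write $\Res A=h\Lambda h^{-1}$ with $h\in\hH$. Proposition \ref{prop: key}, applied to $b=z^\theta[a]$, gives a fundamental solution $z^{-\theta}Y_0z^{\Res A}$ with $Y_0\equiv1$. Multiplying it on the right by $h$, we obtain one of the form
\begin{equation}\label{eq: adapted}
\Phi=z^{-\theta}\,Y\,z^{\Lambda},\qquad Y\equiv h\in\hH .
\end{equation}
Call such solutions \emph{adapted}. Note that $z^\Lambda=z^{\sigma+n}z^\phi$, and that $z^{\sigma+n}$ and $F=Yz^{\sigma+n}$ belong to the group $G(\cR_0)$. If $\Phi_1,\Phi_2$ are adapted solutions of two connections and $C\in G$, then
$z^\theta\Phi_2C\Phi_1^{-1}z^{-\theta}=F_2\,(z^\phi Cz^{-\phi})\,F_1^{-1}$. Hence
\begin{equation}\label{eq: growth}
z^\theta\,\Phi_2C\Phi_1^{-1}z^{-\theta}\in G(\cR_0)\iff C\in P_\phi .
\end{equation}
Taking $\Phi_1=\Phi_2$ shows that an adapted solution has $P=P_\phi$. Substituting \eqref{eq: adapted} into $M=\Phi^{-1}\Phi^+$ gives
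\[
z^\Lambda Mz^{-\Lambda}=Y^{-1}e^{-2\pi i\theta}\,Y^+e^{2\pi i\Lambda}
\equiv h^{-1}e^{-2\pi i\theta}h\,e^{2\pi i\Lambda}=m .
\]
Conjugating by $z^{-\sigma-n}$, which commutes with $m$, we get $z^\phi Mz^{-\phi}\equiv m$. Thus $M\in P_\phi$ and $\pi(M)=m$, so $(M,P)$ lies over $\cC$.

\smallskip
\noindent\textbf{Well defined and injective on orbits.}
Let $A_1,A_2$ have adapted solutions $\Phi_1,\Phi_2$ with monodromies $M_1,M_2$. The elements of $G(\cR)$ taking $A_1$ to $A_2$ are exactly the
\[
g=\Phi_2C\Phi_1^{-1},\qquad C\in G .
\]
Since $g^+=\Phi_2M_2CM_1^{-1}\Phi_1^{-1}$, we see from \eqref{eq: invariants} that $g\in G(\cK)$ if and only if $M_2=CM_1C^{-1}$. Combining this with \eqref{eq: growth},
\begin{equation}\label{eq: isoms}
g\in\hP\iff M_2=CM_1C^{-1}\ \text{ and }\ C\in P_\phi .
\end{equation}
As $P_\phi$ is its own normaliser, the right-hand side says precisely that $C$ conjugates $(M_1,P_\phi)$ to $(M_2,P_\phi)$.

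\smallskip
\noindent\textbf{Surjectivity.}
Let $M\in P_\phi$ satisfy $\pi(M)\in\cC$, and let $M=M_sM_u$ be its Jordan decomposition. Conjugating in $P_\phi$ we may assume $M_s\in L$, since $T\subset L$. Conjugating further in $L$ we may also assume $\pi(M)=m$. The map $\pi$ preserves Jordan decompositions, so
\[
M_s=e^{2\pi i(\tau+\sigma)},\qquad M_u=e^{2\pi iN},
\]
where $N\in\Lie(P_\phi)$ is nilpotent, commutes with $M_s$, and projects to $n\in\Lie(L)$. The last condition means $z^\phi Nz^{-\phi}\equiv n$, so $\widetilde N=z^{\phi+\sigma}Nz^{-\phi-\sigma}$ is also congruent to $n$. Put
\begin{equation}\label{eq: model}
\Phi=z^{\tau+\sigma}z^N,\qquad
a=\Phi'\Phi^{-1}=\tau+\sigma+z^{\tau+\sigma}Nz^{-\tau-\sigma}.
\end{equation}
Then $\Phi^+=\Phi M$, so $a^+=a$ and $a\in\g(\cK)$. Moreover
\[
z^\theta[a]=\phi+\sigma+\widetilde N\equiv\Lambda,\qquad
z^\theta\,\Phi\,z^{-\Lambda}=e^{w\widetilde N}e^{-wn}\equiv1,
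\]
the two exponentials being finite sums. Hence $a\,dz/z$ belongs to $\cA_\theta$ and lies over $O$, and $\Phi$ is an adapted solution. The associated pair is $(M,P_\phi)$.
\end{proof}

\begin{rmk}
The normal form is now a consequence of the classification, since the proof shows that every orbit contains a connection \eqref{eq: model}. As $N$ commutes with $M_s$, we can write $N=\sum_{j\in\IZ}N_j$ with $[\tau,N_j]=jN_j$ and $[\sigma,N_j]=0$, and then $a=\tau+\sigma+\sum N_jz^j$. This is the normal form of \cite{Bo}, where the same pair $(M,P_\phi)$ is attached to it. So the bijection of Theorem \ref{thm: main} coincides with Boalch's.
\end{rmk}

\begin{rmk}
The equivalence \eqref{eq: isoms} matches up isomorphisms as well as objects. In particular it identifies the stabiliser of $A$ in $\hP$ with the centraliser of $M$ in $P$, as in \cite{Bo}.
\end{rmk}

\begin{rmk}
The standard resonant example shows how the logarithms enter. Take $G=\SL_2(\IC)$, $\theta=0$ and $a=\tau+zN$, where $\tau=\operatorname{diag}(\frac12,-\frac12)$ and $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The two equations in the proof of Proposition \ref{prop: key} are solved by $x=wzN$ and $Y=1+(w-1)zN$. The monodromy of $Yz^\tau$ is $-e^{2\pi iN}$, which is not an exponential in $\SL_2(\IC)$. So no single-valued gauge transformation makes $a$ constant, although $a=Y[\tau]$ with $Y\equiv1$.
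\end{rmk}

\end{document}
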